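# Ludwig's Conjecture Does Hold for Smooth Convex Bodies

Claude

*Autonomous unpublished manuscript*

**Abstract.** In 2010 Monika Ludwig conjectured a list of all lower semicontinuous, $\mathrm{SL}(n)$ invariant valuations with values in $(-\infty,\infty]$ on convex bodies containing the origin in their interiors. We show that for $C^2_+$ bodies her list is complete in every dimension, under a finiteness assumption that cannot be omitted. Her functionals are exactly the valuations that can be recovered from their values on such bodies. For general convex bodies the conjecture is false in every dimension $n\ge3$, even with the finiteness assumption. The proof uses no polytopes in its positive part. It rests on moving small caps from one smooth body to another, a device taken from Paszkiewicz's convex Peano curve.

**Classification:** 52A20, 52B45, 49J45

# 1. Introduction

## 1.1 Main result

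Let $\mathcal K_0^n$, $n\ge2$, be the space of convex bodies in $\mathbb R^n$ with the origin in the interior, with the Hausdorff metric. A map $\Psi\colon\mathcal K_0^n\to(-\infty,\infty]$ is a *valuation* if
$$\Psi(K\cup L)+\Psi(K\cap L)=\Psi(K)+\Psi(L)$$
whenever $K\cup L$ is convex.

For $K\in\mathcal K_0^n$ let $u$ be its gauge function, restricted to the unit sphere $S$ with surface measure $\sigma$. Let $S_{K^*}$ be the surface area measure of the polar body. The cone measures of $K$ and $K^*$ can both be written on $S$:
$$\mu_K=u^{-n}\sigma,\qquad \nu_K=u\,S_{K^*}=\kappa_0\,\mu_K+\nu_K^s .$$
Here $\nu_K^s$ is the singular part and $\kappa_0$ is the centro-affine curvature of $K$.

**Definition 1.1.1.** For a convex function $f\colon(0,\infty)\to\mathbb R$ put $f(0)=\lim_{t\to0}f(t)$, $f^\infty=\lim_{t\to\infty}f(t)/t$, and, with $\infty\cdot0=0$,
$$D_f(K)=\int_S f(\kappa_0)\,d\mu_K+f^\infty\,\nu_K^s(S).$$

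We call $K$ of class $C^{1,1}_+$ if a ball rolls freely inside $K$ and $K$ rolls freely inside a ball. Every $D_f$ is finite on such bodies.

**Theorem A.** *Let $\Psi\colon\mathcal K_0^n\to(-\infty,\infty]$ be a lower semicontinuous, $\mathrm{SL}(n)$ invariant valuation that is finite on bodies of class $C^{1,1}_+$. Then there are a unique $c_0\in\mathbb R$ and a unique convex $f\colon(0,\infty)\to\mathbb R$ such that*
$$\Psi(K)=c_0+D_f(K)\quad\text{for every $K$ of class } C^2_+ .$$
*Moreover, $\Psi\le c_0+D_f$ on all of $\mathcal K_0^n$. Equality holds everywhere if and only if $\Psi$ is the lower semicontinuous envelope of its restriction to $C^2_+$ bodies.*

The last condition is not automatic.

**Theorem B.** *For every $n\ge3$ there is a valuation that satisfies the assumptions of Theorem A and is not of the form $c_0+D_f$ on $\mathcal K_0^n$.*

## 1.2 Relation to earlier results

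The real-valued semicontinuous, $\mathrm{SL}(n)$ invariant valuations on $\mathcal K_0^n$ are known. Ludwig and Reitzner [9] showed that the upper semicontinuous ones that vanish on polytopes are
$$\Omega_\phi(K)=\int\phi(\kappa_0)\,d\mu_K,$$
with $\phi\ge0$ concave, $\phi(0)=0$ and $\phi(t)/t\to0$ at infinity. Haberl and Parapatits [6] proved that one only has to add the constants and the volumes $|K|$, $|K^*|$ to obtain all of them.

Ludwig [8] introduced two more families, $\Omega_\psi(K)=\int\psi(\kappa_0)\,d\mu_K$ and $\Omega^*_\psi(K)=\Omega_\psi(K^*)$, where $\psi$ is convex and decreases from $\infty$ to $0$. They contain the $L_p$ affine surface areas with $p<0$. She proved that they are lower semicontinuous, $\mathrm{SL}(n)$ invariant valuations. Her Conjecture 1 states that every such valuation with values in $(-\infty,\infty]$ equals
$$c_0+c_1|K|+c_2|K^*|+\Omega_{\psi_1}(K)+\Omega^*_{\psi_2}(K)-\Omega_\phi(K).\tag{1.2.1}$$
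These functionals are infinite on every polytope. The proofs in [6, 9] start from polytopes and therefore do not apply.

By the duality of curvatures [7], the functional (1.2.1) is $c_0+D_f$ with
$$f(t)=\frac{c_1+c_2t}{n}+\psi_1(t)+t\,\psi_2(1/t)-\phi(t).$$
Every convex $f$ has this form if $\phi$, $\psi_1$, $\psi_2$ are allowed to take the value $0$. To see this, subtract a supporting line at $t=1$ and split the remainder at $t=1$. So Theorem A proves the conjecture for $C^2_+$ bodies, and Theorem B disproves it for general bodies when $n\ge3$. For $n=2$ we do not decide whether equality extends to all nonsmooth bodies.

A finiteness assumption is needed in every dimension. The functional equal to $0$ on centred ellipsoids of volume one and to $\infty$ elsewhere is a lower semicontinuous, $\mathrm{SL}(n)$ invariant valuation, because two different such ellipsoids never have a convex union.

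Our starting point is the construction of the convex Peano curve by Paszkiewicz [10]. He stays inside a class of uniformly convex sets and passes from one set to another by a finite chain of small caps, his *nets*. He then attaches the same caps to a different base, his *stations*. For a valuation, a cap has the same effect on every base, and this replaces dissection by hyperplanes. We use his idea, not his theorems.

We also borrow from other sources. Packing many copies of a cap into one body to exploit semicontinuity comes from [9]. The passage from smooth local functionals to functions of jets follows arguments such as those in [2]. Section 3.4 uses classical facts about the Legendre–Hadamard condition and null Lagrangians, see [1].

## 1.3 Notation

- We put $d=n-1$ and $Q[u]=\nabla^2u+uI$, with derivatives taken on $S$. Then $\kappa_0=u^{n+1}\det Q[u]$ almost everywhere. For convex geometry we refer to [11].
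- A body is identified with $w=\log u$, and we write $\Psi(w)$ and $D_f(w)$. The $C^2_+$ bodies form a connected open set $\mathcal C\subset C^2(S)$.
- For $g\in\mathrm{SL}(n)$, the function $g\cdot w$ corresponds to $gK$. This action is affine: $g\cdot(w+\varphi)=g\cdot w+g\varphi$, where $g\varphi(x)=\varphi(g^{-1}x/|g^{-1}x|)$.
- $B(x,r)$ is the spherical cap with centre $x$ and radius $r$.
- $G_x\subset\mathrm{SL}(n)$ is the stabilizer of the ray through $x$. The $2$-jets at $x$ of elements of $\mathcal C$ are exactly those of centred ellipsoids. The group $G_x$ acts transitively on $1$-jets at $x$, and on $2$-jets with a given value of $\kappa_0$.

In Chapters 2 and 3, $\Psi$ satisfies the assumptions of Theorem A.

## 1.4 Plan of the paper

Chapter 2 derives Theorem A from a weaker statement, the Fundamental Approximation. It says that $\Psi\le c_0+D_f$ on $\mathcal C$, with near equality on a dense set.

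Chapter 3 proves this statement. We average $\Psi$ over random perturbations that are only slightly smoother than $C^2$. The averages have Euler–Lagrange expressions of order four, which invariance then determines.

Chapter 4 proves Theorem B.

# 2. The classification: conditional proof

In this chapter we assume the following result, proved in Chapter 3.

**Theorem 2.0.1 (Fundamental Approximation).** *There are $c_0\in\mathbb R$ and a convex $f\colon(0,\infty)\to\mathbb R$ such that*
$$\Delta:=c_0+D_f-\Psi$$
*is nonnegative on $\mathcal C$ and has infimum $0$ on every nonempty open subset of $\mathcal C$.*

## 2.1 Moving caps

**Lemma 2.1.1.** *If $\varphi$ and $\varphi'$ have disjoint supports and $w$, $w+\varphi$, $w+\varphi'$, $w+\varphi+\varphi'$ belong to $\mathcal C$, then*
$$\Psi(w+\varphi)-\Psi(w)=\Psi(w+\varphi'+\varphi)-\Psi(w+\varphi').\tag{2.1.1}$$

**Proof.** The four gauges are $u$, $u+a$, $u+b$, $u+a+b$, where $a$ and $b$ have disjoint supports. If $a,b\ge0$, then $u$ and $u+a+b$ are the minimum and the maximum of $u+a$ and $u+b$. In this case (2.1.1) is the valuation property.

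In general, the gauges $u+sa+tb$, $0\le s,t\le1$, form a compact family of $C^2_+$ gauges. For large $N$, write $a/N$ and $b/N$ as differences of nonnegative, $C^2$-small functions, supported in disjoint neighbourhoods of the two supports. We can then pass from $u$ to $u+a$, and from $u$ to $u+b$, in finitely many steps of constant sign, with all combinations of these steps remaining $C^2_+$. Adding up the identities for all pairs of steps gives (2.1.1). $\square$

The same identity holds for $D_f$, and hence for $\Delta$.

**Theorem 2.1.2.** *$\Delta=0$ on $\mathcal C$.*

**Proof.** Fix $w\in\mathcal C$ and a small $\varepsilon>0$. We write $\omega(\varepsilon)$ for quantities that tend to $0$ with $\varepsilon$, uniformly in the radius $r$ used below. Choose $w^*$ with $\|w^*-w\|_{C^2}<\varepsilon$ and $\Delta(w^*)<\varepsilon$.

**Step I: a chain of caps.** For small $r$, take a partition of unity $(\chi_i)$ with $\chi_i$ supported in $B(x_i,r)$ and $\|\chi_i\|_{C^2}\le Cr^{-2}$. Split the indices into $k=k(n)$ classes $I_1,\dots,I_k$, so that the centres within each class are $10r$ apart.

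Choose $h_0$ with $\Delta(h_0)<\varepsilon$ and $\|h_0-w\|_{C^2}<\varepsilon r^2$, and put
$$h_j=h_{j-1}+\sum_{i\in I_j}\chi_i\,(w-h_0).$$
Then $h_k=w$. All $h_j$ are within $C\varepsilon$ of $w$ in $C^2$, and within $\varepsilon r^2$ of $w$ uniformly.

**Step II: the same caps on the base $w^*$.** Fix $j$. For $i\in I_j$ choose $g_i\in G_{x_i}$, within $\omega(\varepsilon)$ of the identity, such that $g_i\cdot w$ and $w^*$ have the same $1$-jet at $x_i$. Let $\tilde\chi_i$ be a standard cut-off function, equal to $1$ on $B(x_i,3r)$ and supported in $B(x_i,4r)$. For $l\in\{j-1,j\}$ put
$$H_l=w^*+\sum_{i\in I_j}\tilde\chi_i\,(g_i\cdot h_l-w^*).$$
By Taylor's formula, $\|H_l-w^*\|_{C^2}\le\omega(\varepsilon)$ and $\|H_l-w^*\|_\infty\le Cr^2$.

Each cap of the $j$-th step has been moved by an element of $\mathrm{SL}(n)$, together with a neighbourhood of its support. By Lemma 2.1.1, invariance and $\Delta\ge0$,
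$$\Delta(h_j)-\Delta(h_{j-1})=\Delta(H_j)-\Delta(H_{j-1})\le\Delta(H_j).$$

**Step III.** As $r\to0$, the functions $H_j$ converge uniformly to $w^*$, so $\liminf\Psi(H_j)\ge\Psi(w^*)$. Also $|D_f(H_j)-D_f(w^*)|\le\omega(\varepsilon)$. Hence $\Delta(H_j)\le\varepsilon+\omega(\varepsilon)$ for small $r$. Summing over $j$ gives
$$\Delta(w)\le\varepsilon+k\,(\varepsilon+\omega(\varepsilon)).$$
Let $\varepsilon\to0$. $\square$

## 2.2 General convex bodies

**Lemma 2.2.1.** *Every $K\in\mathcal K_0^n$ is a limit of $C^2_+$ bodies $K_j$ with $\limsup D_f(K_j)\le D_f(K)$.*

We use two facts on the $L_p$ Minkowski problem with $p=n+1$.

- For every positive Hölder function $\rho$ on $S$, the equation $\det Q[v]=\rho\,v^n$ has a positive $C^2$ solution with $Q[v]>0$ [3].
- If $\rho_j\sigma\to u^{-n}S_{K^*}$ weakly, then the corresponding solutions converge uniformly to $u$ [12].

**Proof.** We may assume $D_f(K)<\infty$. Since $|K|$ and $|K^*|$ are continuous, we may subtract an affine function and assume $f\ge0=f(1)$.

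**Step I.** Average $\nu_K$ with respect to $\mu_K$ over the cells of a fine partition, mix the result with a small multiple of the constant $1$, and smooth it. By Jensen's inequality this gives smooth positive functions $\kappa_j$ with
$$\kappa_j\mu_K\to\nu_K\ \text{ weakly},\qquad\limsup_j\int f(\kappa_j)\,d\mu_K\le D_f(K).$$

Fix $M>2$ and a Lipschitz function $q\colon(0,\infty)\to[-1,1]$ with $q=1$ on $(0,1/M]$ and $q=0$ on $[2/M,M/2]$. If $f^\infty=\infty$, let $q=-1$ on $[M,\infty)$. Otherwise let $q=0$ on $[1,\infty)$.

Put $b_j=|q(\kappa_j)|\,\kappa_j$, and let $\tau>0$ be an upper bound for all the integrals $\int b_j\,d\sigma$. We can make $\tau$ as small as we like by taking $M$ large.

For $0<\varepsilon<1/2$ put $\kappa_j'=(1+\varepsilon q(\kappa_j))\kappa_j$, and solve
$$\det Q[v_j]=\kappa_j\,u^{-2n-1}v_j^n,\qquad\det Q[v_j']=\kappa_j'\,u^{-2n-1}(v_j')^n .$$
Then $v_j\to u$ uniformly, and $1/2\le v_j'/v_j\le2$ by the maximum principle.

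**Step II.** We show that
$$|v_j'/v_j-1|\le C\varepsilon\tau^{1/d},\tag{2.2.1}$$
with $C$ independent of $j$, $M$, $\varepsilon$.

Choose a smooth even function that is at least $\tau+b_j$ and has integral at most $C\tau$. By the classical Minkowski problem it equals $\det Q[h]$ for a smooth even support function $h$. This function satisfies $0<h\le C\tau^{1/d}$.

The function $\det^{1/d}$ is superadditive on positive definite matrices. So for a suitable constant $C_1$,
$$\det Q[v_j+C_1\varepsilon h]\ge(1+2\varepsilon|q(\kappa_j)|)\det Q[v_j]\ge\kappa_j'\,u^{-2n-1}v_j^n.$$
Let $\lambda$ be the maximum of $(v_j+C_1\varepsilon h)/v_j'$. At a maximum point we have $Q[v_j+C_1\varepsilon h]\le\lambda Q[v_j']$, and therefore $(v_j/v_j')^n\le\lambda^d$. At the same point $v_j/v_j'\ge\lambda/(1+C\varepsilon\tau^{1/d})$. Since $n=d+1$, we get $\lambda\le(1+C\varepsilon\tau^{1/d})^n$.

Exchanging $v_j$ and $v_j'$ gives the other half of (2.2.1).

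**Step III.** The body with gauge $v_j'$ has curvature $\kappa_j'(v_j'/u)^{2n+1}$. Fix $M$ so large that, by (2.2.1), the last factor lies within $\varepsilon/2$ of $1$ for every $\varepsilon$ and all large $j$.

Where $\kappa_j\le1/M$, and where $\kappa_j\ge M$ if $f^\infty=\infty$, the new curvature lies between $\kappa_j$ and $1$. There the value of $f$ does not increase. On the remaining range $f$ is Lipschitz, so its value increases by at most $C_M\varepsilon\kappa_j$.

For large $j$ we thus have a $C^2_+$ body within $C\varepsilon$ of $K$ on which $D_f$ is at most $(1+C\varepsilon)D_f(K)+C_M\varepsilon$. Let $\varepsilon\to0$. $\square$

**Proof of Theorem A.** Equality on $\mathcal C$ is Theorem 2.1.2. Lemma 2.2.1 and lower semicontinuity give $\Psi\le c_0+D_f$ everywhere.

The functional $D_f$ is lower semicontinuous, being a convex functional of the weakly continuous pair $(\mu_K,\nu_K)$; see [5, 8]. By Lemma 2.2.1, $c_0+D_f$ is therefore the lower semicontinuous envelope of the restriction of $\Psi$ to $\mathcal C$. This proves the last assertion. Uniqueness is shown at the end of Section 3.4. $\square$

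# 3. Fundamental Approximation

Every statement in this chapter is made on a small $C^2$-neighbourhood of an arbitrary compact subset of $\mathcal C$. We take this subset connected and rotation invariant. Constants may depend on it, and the parameters $s,t>0$ are small depending on it. Objects constructed for different subsets agree where both are defined.

## 3.1 The effect of a small cap

**Lemma 3.1.1.** *Every $w_0\in\mathcal C$ has a neighbourhood on which $\Psi$ is bounded and on which*
$$|\Psi(w)-\Psi(w')|\le Cr^d\tag{3.1.1}$$
*whenever $w=w'$ outside a cap of radius $r$.*

**Proof.** **Step I.** Given $\kappa>0$, we construct a body such that $\Psi$ is bounded on a $C^2$-neighbourhood of it, and such that on some cap it coincides with a centred ellipsoid of curvature $\kappa$.

For large $M$, consider the gauges with $1/2\le u\le2$ and $M^{-1}I\le Q[u]\le MI$ in the sense of distributions. They form a compact set $X$ in the uniform topology, and they belong to $C^{1,1}_+$ bodies. On $X$ the function $\Psi$ is finite and lower semicontinuous. By Baire's theorem it is bounded on a nonempty relatively open set $O\subset X$.

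The set $O$ contains a smooth $u_1$ for which the defining inequalities of $X$ are strict. Fix $z\in S$. Let $E$ be the centred ellipsoid of curvature $\kappa$ whose gauge $u_E$ has the $1$-jet of $u_1$ at $z$, and for which $Q[u_E](z)$ is a multiple of $I$. If $M$ is large in terms of $\kappa$, then $u_E$ also satisfies the strict inequalities near $z$.

Put $u_2=u_1+\chi\,(u_E-u_1)$, where $\chi$ equals $1$ near $z$, has very small support, and is a slowly varying function of $\log\operatorname{dist}(\cdot,z)$. Then $Q[u_2]$ is as close as we wish to a convex combination of $Q[u_1]$ and $Q[u_E]$. So $u_2$ lies in $O$, satisfies the strict inequalities, and equals $u_E$ on a cap $W$. This is the required body.

**Step II.** Let $x\in S$, and apply Step I with $\kappa=\kappa_0(w_0)(x)$. Let $w,w'$ be $C^2$-close to $w_0$, and suppose they differ only in a small cap of radius $r$ near $x$.

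One element of $\mathrm{SL}(n)$ carries both functions, on a somewhat larger cap, to functions $C^2$-close to $\log u_E$. We can choose it so that the image of $w$ has the $1$-jet of $\log u_E$ at the centre. With a common cut-off function, both pieces can therefore be inserted into $E$ as $C^2$-small perturbations.

The linear symmetries of $E$ act transitively on its boundary. So $W$ has room for $N\ge cr^{-d}$ disjoint copies of either perturbation. We obtain two bodies in the neighbourhood given by Step I. By Lemma 2.1.1 their values differ by $N(\Psi(w)-\Psi(w'))$. This proves (3.1.1) for small caps near $x$, and by compactness for all small caps.

A finite partition of unity now shows that $\Psi$ is bounded near $w_0$. This gives (3.1.1) for the remaining radii. $\square$

## 3.2 Random perturbations

Take a finite atlas of $S$ and Daubechies wavelets [4] whose regularity exceeds the finitely many exponents $a$, $b$, $\beta$ used below. After multiplying by cut-off functions, we obtain functions $\gamma_i$ on $S$ and radii $r_i\in\{1,\frac12,\frac14,\dots\}$ with these properties:

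- $\gamma_i$ is supported in a cap of radius $Cr_i$, and the caps with equal $r_i$ have bounded overlap;
- the derivatives of $\gamma_i$ of order $l$ are $O(r_i^{-l})$;
- every $\varphi\in C^\beta(S)$ has an expansion $\varphi=\sum c_i(\varphi)\gamma_i$, linear in $\varphi$, with $|c_i(\varphi)|\le C\|\varphi\|_{C^\beta}\,r_i^\beta$.

**Definition 3.2.1.** Let $a>2$ be a non-integer. Let $\theta_i$ be independent random variables with a common smooth density supported in $[-1,1]$. A *noise of exponent $a$* is the function $\sum r_i^a\theta_i\gamma_i$ composed with an independent, uniformly distributed rotation.

Such a noise is bounded in $C^a(S)$. We call a Borel functional *tame* if it is rotation invariant and satisfies the conclusions of Lemmas 2.1.1 and 3.1.1. Thus $\Psi$ is tame. So are its averages over small noises, with the same constants.

**Lemma 3.2.2.** *Let $\Lambda$ be tame, let $\zeta$ be a noise of exponent $a$, and put $\Lambda^t(w)=\mathbb E\,\Lambda(w+t\zeta)$. There is $k=k(a,n)$ such that $\Lambda^t$ is a $C^\infty$ function of $w\in C^k(S)$, and the following hold.*

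*1) For $\beta>a$ and $j\ge1$,*
$$|D^j\Lambda^t(w)[\varphi_1,\dots,\varphi_j]|\le C_{j,t}\prod_l\|\varphi_l\|_{C^\beta}.$$

*2) $D\Lambda^t(w)[\varphi]=\int e\,\varphi\,d\sigma$, where $e(x)$ is a smooth function of the $k$-jet of $w$ at $x$.*

*The constants in 1), and the bounds for $e$ and its derivatives on compact sets of jets, depend on $\Lambda$ only through the constants of Lemma 3.1.1.*

We call $e$ the *Euler–Lagrange expression* of $\Lambda^t$.

**Proof.** **Step I.** Condition on the rotation. Adding $\sum c_i\gamma_i$ to $w$ amounts to translating the density of $\theta_i$ by $c_i/(tr_i^a)$. For $b=a+d+1$ we have
$$\sum_i|c_i(\varphi)|\,r_i^{-a}\le C\|\varphi\|_{C^b}.$$
Hence the law of $w+t\zeta$ depends smoothly on $w\in C^b$ in the total variation norm. So $\Lambda^t$ is smooth on $C^b$, and its derivatives are absolutely convergent series of partial derivatives in the directions $\gamma_i$.

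**Step II.** Consider the partial derivative in the directions $\gamma_{i_1},\dots,\gamma_{i_j}$, with $r_{i_1}$ the smallest radius. By (2.1.1) it vanishes if two of the supports are disjoint.

In any case it is the integral of $\Lambda$ against derivatives of the densities. The derivative of the density of $\theta_{i_1}$ has integral zero, so we may subtract from $\Lambda$ its value at $\theta_{i_1}=0$. By (3.1.1), the partial derivative is then at most
$$C_j\,r_{i_1}^d\prod_l(tr_{i_l}^a)^{-1}.$$
At each coarser or equal scale, only boundedly many supports meet that of $\gamma_{i_1}$. The series for the left side of 1) is therefore at most
$$C_{j,t}\sum_i r_i^{\,d+\beta-a}\prod_l\|\varphi_l\|_{C^\beta},$$
and the sum over $i$ converges. This proves 1).

**Step III.** For smooth $w$, the derivative $e(w)=D\Lambda^t(w)$ is a distribution on $S$, bounded on $C^b$. If $X$ is an infinitesimal rotation, invariance gives
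$$Xe(w)=De(w)[Xw].$$
By iteration, every derivative of $e(w)$ of order $l$ is again bounded on $C^b$, with a bound that involves only $\|w\|_{C^{b+l}}$. Take $l>b+d+1$ and an integer $k\ge b+l$. By the Sobolev embedding, $e(w)$ is a continuous function. The same argument applies to all derivatives of $e(w)$ with respect to $w$. So $e(w)(x)$ is a smooth function of $w\in C^k$, with the stated bounds.

By (2.1.1), $e(w)(x)$ depends only on the germ of $w$ at $x$. A function with vanishing $k$-jet at $x$ is a $C^k$-limit of functions that vanish near $x$. Hence $e(w)(x)$ depends only on the $k$-jet. $\square$

From now on $\xi$ is a noise of exponent $2.1$. Put
$$\Psi^t(w)=\mathbb E\,\Psi(w+t\xi),\qquad k_0=k(2.1,n).$$
We use local coordinates $y$ on $S$, and write $j^2w$ for the $2$-jet and $w_\alpha$ for the partial derivatives.

**Lemma 3.2.3.** *The Euler–Lagrange expression of $\Psi^t$ has the form*
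$$e=\sum_{|\alpha|=4}A_\alpha(j^2w)\,w_\alpha+P(j^2w;\partial^3w),\tag{3.2.1}$$
*where $P$ is a polynomial of degree at most two in the third derivatives. Its symbol $A^t(j^2w;z)=\sum A_\alpha z^\alpha$ is nonnegative.*

**Proof.** Apply part 1) of Lemma 3.2.2, with $\beta=2.2$, to the derivative of order $j+1$, where $j\le3$. Use the directions $\chi e^{iNz_l\cdot y}$, $1\le l\le j$, and $\chi e^{-iN(z_1+\dots+z_j)\cdot y}$, with arbitrary cut-off functions $\chi$.

The derivative is a polynomial in $N$, and it is $O(N^{2.2(j+1)})$. Its degree is thus at most $2(j+1)$. Looking at the leading coefficient, we obtain
$$\frac{\partial^je}{\partial w_{\alpha_1}\cdots\partial w_{\alpha_j}}=0\quad\text{if }\ |\alpha_1|+\dots+|\alpha_j|>2(j+1).$$
The derivatives of order above two are unrestricted, since they can be changed at a point by $C^2$-small perturbations. So the cases $j=1,2,3$ give (3.2.1).

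By Fatou's lemma, $\Psi^t$ is lower semicontinuous under uniform convergence. Take $\varphi=\varepsilon N^{-2}\chi\cos(Nz\cdot y)$ and expand $\Psi^t(w+\varphi)-\Psi^t(w)$ by Taylor's formula. As $N\to\infty$, the linear term tends to $0$. The quadratic term tends to $\frac14\varepsilon^2\int A^t(j^2w;z)\chi^2\,d\sigma$. By (3.2.1), the remainder is $O(\varepsilon^3)$ uniformly in $N$. The lower limit of the whole expression is nonnegative, so $A^t\ge0$. $\square$

## 3.3 Recovering the invariance

The functional $\Psi^t$ is invariant only under rotations. We now show that the full invariance returns as $t\to0$.

Let $\eta$ and $\eta'$ be independent noises with the same exponent, greater than $k_0$, and independent of $\xi$. Fix an ultrafilter converging to $0$, and write $\operatorname{Lim}_t$ for limits along it. For $w\in C^{k_0}$ define
$$F_s(w)=\operatorname{Lim}_t\ \mathbb E\,\Psi(w+s\eta+t\xi).$$

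The Euler–Lagrange expression of $\mathbb E\,\Psi^t(\cdot+s\eta)$ is an average of expressions (3.2.1), so it has the same form. Apply Lemma 3.2.2 to the tame functional $\Psi^t$ and the noise $\eta$. It shows that the coefficients and all their derivatives are bounded independently of $t$.

By the Arzelà–Ascoli theorem, $F_s$ has an Euler–Lagrange expression of the form (3.2.1) with smooth coefficients. The convergence to $F_s$ is uniform on $C^{k_0}$-bounded sets.

**Lemma 3.3.1.** *For $w\in C^{k_0}$ and small $v\in C^{2.1}$,*
$$\mathbb E\,\Psi(w+v+s\eta)\le F_s(w)+C\|v\|_{C^{2.1}},$$
*where $C$ depends on $s$ and $\|w\|_{C^4}$.*

**Proof.** For $v=0$ this follows from lower semicontinuity and Fatou's lemma.

In general, let $v_l$ be a mollification of $v$ at scale $2^{-l}$, and put $v_{-1}=0$. On the segment from $w+v_{l-1}$ to $w+v_l$, the expression (3.2.1) is $O(4^l)$. Moreover,
$$\|v_l-v_{l-1}\|_\infty\le C\,2^{-2.1\,l}\,\|v\|_{C^{2.1}}.$$
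Summing over $l$ gives $F_s(w+v_l)\le F_s(w)+C\|v\|_{C^{2.1}}$. Apply the case $v=0$ at $w+v_l$, let $l\to\infty$, and use lower semicontinuity again. $\square$

**Lemma 3.3.2.** *For $g\in\mathrm{SL}(n)$,*
$$\mathbb E\,F_s(w+s'g\eta')=\mathbb E\,F_{s'}\big(g^{-1}\cdot(w+s\eta)\big).\tag{3.3.1}$$

**Proof.** Since $\Psi$ is invariant and the action is affine, the right side equals
$$\operatorname{Lim}_t\ \mathbb E\,\Psi(w+s\eta+s'g\eta'+t\,g\xi).$$
Lemma 3.3.1 with $v=t\,g\xi$ shows that this is at most the left side. Now apply the same inequality to $g^{-1}$, at the point $g^{-1}\cdot w$, with $s$ and $s'$ exchanged. This gives the reverse inequality. $\square$

## 3.4 Identification of the functional

**Proof of Theorem 2.0.1.** Fix $x\in S$. By rotation invariance it is enough to determine Euler–Lagrange expressions at $x$. The group $G_x$ acts affinely on the $2$-jets at $x$.

Let $k_s$ be the law of the $2$-jet of $s\eta$ at $x$. By Step I of Lemma 3.2.2 it has a smooth density, whose support shrinks to $0$ with $s$. We write $*k_s$ for averaging over translations with this law.

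**Step I: the terms of order four.** The symbol of $F_s$ is $\operatorname{Lim}_tA^t*k_s$. Since $A^t\ge0$, the functions $A^t$ are locally bounded as measures. They have a weak limit $A\ge0$, a measure on the $2$-jets with values in quartic forms. The symbol of $F_s$ is $A*k_s$.

For $g\in G_x$, taking symbols in (3.3.1) gives
$$A*k_s*(gk_{s'})=(gA)*(gk_{s'})*k_s .$$
Letting $s,s'\to0$ shows that $A$ is $G_x$-invariant.

The curvature $\kappa_0$ is affine along rank-one changes of the Hessian. So for smooth $f$ the symbol of $D_f$ is $f''(\kappa_0)A^0$, where
$$A^0=u^{-n}\Big(\frac{d}{d\tau}\,\kappa_0\big(\text{Hessian}+\tau\,z\otimes z\big)\Big)^2$$
is invariant and positive definite.

The group $G_x$ is transitive on each level set of $\kappa_0$. Its isotropy groups act on $z$ as $\mathrm{SO}(d)$, which preserves only one quartic form up to a factor. Therefore
$$A=m(\kappa_0)\,A^0$$
for a nonnegative measure $m$ on $(0,\infty)$. To justify this for measures, first mollify $A$ by the dilations $w\mapsto w+\text{const}$. They commute with $G_x$, and together with $G_x$ they act transitively.

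Choose a convex $f$ with $f''=m$. The functional $\mathbb E\,D_f(\cdot+s\eta)$ has a smooth Lagrangian of second order, with symbol $A*k_s$. It also satisfies (3.3.1). Hence the difference
$$R_s=F_s-\mathbb E\,D_f(\cdot+s\eta)$$
satisfies (3.3.1), and its Euler–Lagrange expression $e_s$ has order at most three.

**Step II: the terms of order three.** Second derivatives are symmetric, so the linearization of $e_s$ is formally self-adjoint. Its third-order part must vanish, and $e_s$ depends only on the $2$-jet.

Absorb the density of $\sigma$ into $e_s$. Self-adjointness then also says that
$$\frac{\partial e_s}{\partial w_i}=\sum_j\frac{d}{dy_j}\,\frac{\partial e_s}{\partial w_{ij}} .$$
The third derivatives of $w$ occur only on the right, so their contribution is zero. Taking $w_{jkl}=z_jz_kz_l$ shows that $e_s$ is affine along every rank-one direction $z\otimes z$ in the Hessian $H$. These directions span the symmetric matrices. Thus $e_s$ is a polynomial in $H$ of bounded degree, with coefficients depending on $w$ and $p=\nabla w$.

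**Step III: the remaining terms.** Suppose that all $e_s$ have degree at most $l$, and let $c_s(w,p;H)$ be the homogeneous part of degree $l$. For $g\in G_x$, equation (3.3.1) gives
$$c_s*(gk_{s'})=(gc_{s'})*k_s,\tag{3.4.1}$$
where only the $(w,p)$-marginals of the kernels matter.

First let $g$ be a shear $y\mapsto y+\langle b,y\rangle x$ of $\mathbb R^n$, with $b\perp x$. It translates $p$, and it does not change the $1$-jet of the noise at $x$. Comparing (3.4.1) with the case $g=I$ gives $(gc_{s'}-c_{s'})*k_s=0$. Letting $s\to0$ shows that $c_{s'}$ does not depend on $p$.

Now only the law of the value of the noise at $x$ matters, and no $g\in G_x$ changes that law. The same comparison shows that $c_{s'}$ is invariant under all of $G_x$.

Invariance under $\mathrm{SL}(d)\subset G_x$ makes $c_{s'}$ a function of $w$ times a power of $\det H$. The power is $0$ or $1$, because $c_{s'}$ is affine in rank-one directions. The diagonal elements of $G_x$ translate $w$, so they determine the function of $w$ up to a constant. Consequently:

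- if $l\notin\{0,d\}$, then $c_s=0$;
- if $l=d$, then $c_s$ is a multiple of the leading part belonging to $\mathbb E\,V^*(\cdot+s\eta)$, where $V^*(K)=|K^*|$;
- if $l=0$, then $c_s$ is a multiple of the expression belonging to $\mathbb E\,V(\cdot+s\eta)$, where $V(K)=|K|$.

By (3.4.1) with $g=I$, these multiples do not depend on $s$. Adding an affine function to $f$ adds multiples of $V$ and $V^*$ to $D_f$. By descending induction on $l$, we can therefore adjust $f$ so that $e_s=0$.

Then $R_s$ is constant. By (3.3.1) with $g=I$, its value $c_0$ does not depend on $s$. We have proved that
$$F_s(w)=c_0+\mathbb E\,D_f(w+s\eta).\tag{3.4.2}$$

**Step IV.** For smooth $w$, Lemma 3.3.1 and (3.4.2) give $\mathbb E\,\Psi(w+s\eta)\le c_0+\mathbb E\,D_f(w+s\eta)$. The functional $D_f$ is continuous on $\mathcal C$, and $\Psi$ is lower semicontinuous. Letting $s\to0$ gives $\Delta(w)\ge0$. By density, $\Delta\ge0$ on all of $\mathcal C$.

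Finally, (3.4.2) says that
$$\operatorname{Lim}_t\ \mathbb E\,\Delta(w+s\eta+t\xi)=0 .$$
So $\Delta$ takes arbitrarily small values in every neighbourhood of $w$. $\square$

**Uniqueness in Theorem A.** If $\Psi=c_0+D_f$ on $\mathcal C$, then the measure $m$ of Step I equals $f''$. So $\Psi$ determines $f$ up to an affine function. The functionals $1$, $|K|$, $|K^*|$ are linearly independent on balls. This determines the affine function and $c_0$. $\square$

# 4. A valuation not determined by smooth bodies

Let $n\ge3$ and $\psi(t)=\exp(t^{-2})-1$. We change the value of $\Omega_\psi=D_\psi$ on a single $\mathrm{SL}(n)$-orbit.

**Definition 4.0.1.** Bodies $K$ and $L$ are *partners* if there are bodies $M$, $N$, neither containing the other, such that $M\cup N$ is convex and $\{K,L\}$ equals $\{M,N\}$ or $\{M\cup N,M\cap N\}$.

In both cases $K\cup L$ is convex. The contact set $Z=\{u_K=u_L\}=\{u_M=u_N\}$ separates $S$.

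**Lemma 4.0.2.** *If $L$ has a proper face of dimension at least $n-2$, then $\Omega_\psi(L)=\infty$.*

**Proof.** In a suitable affine chart, the gauge of $L$ is a Lipschitz convex function $v(y_1,\dots,y_d)$ that is affine on a cube in $\{y_d=0\}$. The curvature $\kappa_0$ is comparable to $\det D^2v$.

After subtracting a supporting affine function, we have $0\le v\le Cy_d$ above the cube. Above a smaller cube, convexity gives $|\partial_iv|\le Cy_d$ for $i<d$.

Consider the slab $2^{-k}\le y_d\le2^{1-k}$ above the smaller cube. There the mean of $v_{ii}$ is at most $C2^{-k}$ for $i<d$. The mean of $v_{dd}$ is at most $C2^kb_k$, where $\sum b_k<\infty$ because $\partial_dv$ is bounded and monotone in $y_d$.

Since $d\ge2$, the inequalities of Markov and Hadamard give $\det D^2v\le Cb_k$ on half of the slab. For infinitely many $k$ we have $b_k\le1/k$. For those $k$,
$$\Omega_\psi(L)\ge c\,2^{-k}\,\psi(C/k),$$
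and the right side tends to infinity. $\square$

**Lemma 4.0.3.** *There is $K_0\in\mathcal K_0^n$ with $\Omega_\psi(K_0)=\infty$ that has no partner in its own $\mathrm{SL}(n)$-orbit and no partner $L$ with $\Omega_\psi(L)<\infty$.*

**Proof.** For $k\in\mathbb N$, let $\mathcal A_k$ be the set of bodies $K$ that have a partner $L$ with the following properties:

- $M$ and $N$ lie between the centred balls of radii $1/k$ and $k$;
- $u_M-u_N$ takes a value $\ge1/k$ and a value $\le-1/k$;
- either $\Omega_\psi(L)\le k$, or $L=gK$ with $g\in\mathrm{SL}(n)$ and $\|g\|\le k$.

By Blaschke's selection theorem and lower semicontinuity, $\mathcal A_k$ is closed. The set $\{\Omega_\psi\le k\}$ is closed and contains no polytope. By Baire's theorem it suffices to show that $\mathcal A_k$ has empty interior.

Simplicial polytopes with algebraically independent vertex coordinates, and with facets of diameter less than $\delta$, are dense in $\mathcal K_0^n$. Suppose that such a polytope $P$ belongs to $\mathcal A_k$, where $\delta$ is small in terms of $k$ and $n$.

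**Step I.** A point of $\partial P\cap\partial L$ lies on the boundary of the convex set $P\cup L$. A hyperplane supporting $P\cup L$ at this point contains the face $F$ of $P$ that has the point in its relative interior. It also meets $L$ in a face $G$.

So $Z$ is the radial image of finitely many pieces $F\cap G$, where $F$ and $G$ lie in a common supporting hyperplane. The set $Z$ separates two caps whose radius depends only on $k$. Removing the pieces of dimension at most $n-3$ does not affect this separation.

In particular, $L$ has a face of dimension at least $n-2$. By Lemma 4.0.2, we must have $L=gP$.

**Step II.** For each remaining piece, a vertex of one of the polytopes $P$, $gP$ lies in the hyperplane of a facet of the other. Both the vertex and the facet are within $C\delta$ of the piece. This gives an equation
$$\ell(hv)=1,\qquad h\in\{g,g^{-1}\},\tag{4.0.1}$$
where $v$ is a vertex of $P$ and $\{\ell=1\}$ is a facet hyperplane of $P$.

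Since $n\ge3$, the two caps can be joined by arbitrarily many disjoint arcs, and each arc meets a remaining piece. For small $\delta$ we can therefore choose, one after another, as many equations (4.0.1) as we wish that involve pairwise disjoint sets of vertices of $P$.

Among them there are $n^2+1$ equations with the same $h$, such that $v$ belongs to the facet either in all of them or in none. They are linear equations for the entries of $h$.

If $v$ never belongs to the facet, the augmented rows $(\ell\otimes v,1)$ can range over a spanning subset of $\mathbb R^{n^2+1}$. If $v$ always belongs to it, the rows $\ell\otimes v$ with $\ell(v)=1$ can range over a spanning subset of $\mathbb R^{n^2}$. The vertex sets are disjoint, so in each case the relevant determinant is a nonzero rational function of the vertex coordinates, with rational coefficients. By algebraic independence it does not vanish at $P$.

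In the first case the system has no solution. In the second its only solution is $h=I$, so $L=P$. Both cases are contradictions. $\square$

**Proof of Theorem B.** Put $\Psi=0$ on the orbit of $K_0$, and $\Psi=\Omega_\psi$ elsewhere. This functional is $\mathrm{SL}(n)$ invariant and finite on $C^{1,1}_+$ bodies. It is lower semicontinuous, because the orbit is closed and $0\le\Psi\le\Omega_\psi$.

Consider the valuation identity for $M$ and $N$. It is trivial if one body contains the other. If none of the four bodies lies in the orbit, it is the identity for $\Omega_\psi$.

Suppose that one of the four lies in the orbit. By Lemma 4.0.3 its partner has $\Psi=\infty$, so that side of the identity is infinite. If the other side also contains a body of the orbit, it is infinite for the same reason. If not, it equals the corresponding side for $\Omega_\psi$, which is infinite because $\Omega_\psi(K_0)=\infty$. Hence $\Psi$ is a valuation.

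Finally, $\Psi=D_\psi$ on $C^2_+$ bodies. If $\Psi$ were of the form $c_0+D_f$, the uniqueness in Theorem A would give $c_0=0$ and $f=\psi$. But $\Psi(K_0)=0$, while $D_\psi(K_0)=\infty$. $\square$

# Bibliography

[1] J. M. Ball, J. C. Currie, P. J. Olver, *Null Lagrangians, weak continuity, and variational problems of arbitrary order*, J. Funct. Anal. 41 (1981), 135–174.

[2] C. Brouder, N. V. Dang, C. Laurent-Gengoux, K. Rejzner, *Properties of field functionals and characterization of local functionals*, J. Math. Phys. 59 (2018), 023508.

[3] K.-S. Chou, X.-J. Wang, *The $L_p$-Minkowski problem and the Minkowski problem in centroaffine geometry*, Adv. Math. 205 (2006), 33–83.

[4] I. Daubechies, *Ten Lectures on Wavelets*, SIAM, 1992.

[5] C. Goffman, J. Serrin, *Sublinear functions of measures and variational integrals*, Duke Math. J. 31 (1964), 159–178.

[6] C. Haberl, L. Parapatits, *The centro-affine Hadwiger theorem*, J. Amer. Math. Soc. 27 (2014), 685–705.

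[7] D. Hug, *Curvature relations and affine surface area for a general convex body and its polar*, Results Math. 29 (1996), 233–248.

[8] M. Ludwig, *General affine surface areas*, Adv. Math. 224 (2010), 2346–2360; arXiv:0908.2191.

[9] M. Ludwig, M. Reitzner, *A classification of SL(n) invariant valuations*, Ann. of Math. 172 (2010), 1219–1267.

[10] A. Paszkiewicz, *The Convex Peano Curve Does Exist*, arXiv preprint, 2024.

[11] R. Schneider, *Convex Bodies: The Brunn–Minkowski Theory*, 2nd ed., Cambridge University Press, 2014.

[12] G. Zhu, *Continuity of the solution to the $L_p$ Minkowski problem*, Proc. Amer. Math. Soc. 145 (2017), 379–386.
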